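\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{On the mean square in the $k$-free divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of the asymptotic formula of Furuya
and Zhai for $\int_1^T|\Delta^{(k)}(x)|^2dx$, where $k\geq4$ and
$\Delta^{(k)}(x)$ is the error term in the $k$-free divisor problem. For
every $k\geq5$ the proof also gives a smaller remainder.

\section{Introduction}

Write $d(n)$ for the number of divisors of $n$, and for $u>0$ put
$$D(u):=\sum_{n\leq u}d(n),\qquad \Delta(u):=D(u)-u\log u-(2\gamma-1)u.$$
Dirichlet's estimate is $\Delta(u)\ll u^{1/2}$. On average $\Delta(u)$ has
size $u^{1/4}$, for Cram\'er \cite{Cr} showed that
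$$\int_1^T\Delta^2(x)dx=\frac{\zeta^4(3/2)}{6\pi^2\zeta(3)}T^{3/2}
+O(T^{5/4+\varepsilon}).$$
Tong \cite{To} reduced the remainder to $O(T\log^5T)$.

Fix an integer $k\geq2$, and let $d^{(k)}(n)$ count the divisors of $n$ that
are not divisible by the $k$-th power of any prime. The $k$-free divisor
problem concerns
$$\Delta^{(k)}(x):=\sum_{n\leq x}d^{(k)}(n)-\frac{x}{\zeta(k)}
\left(\log x+2\gamma-1-k\frac{\zeta'(k)}{\zeta(k)}\right).$$
For $k\geq4$, the main theorem of Furuya and Zhai \cite[Theorem 1]{FZ} is an
analogue of Cram\'er's formula. It is the formula of Theorem 1 below, with
$\theta_k$ replaced by
$$\delta_5=\frac{75}{52},\qquad
\delta_k=\frac32-\frac1{2k}+\frac1{k^2}\quad(k\geq6).$$
Their proof uses Meurman's refinement \cite{Me} of Vorono\"\i's formula, a
mean square estimate for its remainder, a decomposition into $k$-free and
$k$-full numbers, and a four-variable spacing lemma modelled on Fouvry and
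Iwaniec \cite{FI}. Zhai and Cao \cite{ZC} use a spacing lemma of the same
kind in the two-dimensional divisor problem.

We prove the following theorem without any of these four tools.

\medskip
{\bf Theorem 1.} For each fixed $k\geq4$,
$$\int_1^T|\Delta^{(k)}(x)|^2dx=\frac{B_k}{6\pi^2}T^{3/2}+
\begin{cases}
O(T^{3/2}e^{-c\delta(T)}),&\mbox{if $k=4$,}\\
O(T^{\theta_k+\varepsilon}),&\mbox{if $k\geq5$.}
\end{cases}$$
Here $c>0$ is an absolute constant, and
\begin{align*}
&B_k:=\sum_{m=1}^\infty g_k^2(m)m^{-3/2},
&&g_k(m):=\sum_{m=nr^k}\mu(r)d(n)r^{k/2},\\
&\delta(u):=(\log u)^{3/5}(\log\log u)^{-1/5},
&&\theta_k:=\frac{4k+3}{3k+1}.
\end{align*}

This contains the theorem of Furuya and Zhai, because
$\theta_k\leq23/16<75/52\leq\delta_k$ for all $k\geq5$. Since
$B_k\geq g_k^2(1)=1$, we also recover their corollary.

\medskip
{\bf Corollary 1.} For every $k\geq4$ one has
$\Delta^{(k)}(x)=\Omega(x^{1/4})$.
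\medskip

We keep the outline of \cite{FZ}, which extends Cram\'er's: approximate
$\Delta^{(k)}(x)$ by a finite trigonometric sum, square it, and separate the
diagonal. The work is shortened at three points.

\begin{itemize}
\item We cut the Vorono\"\i\ series of $\Delta(x/r^k)$ at $T/r^k$, a point
that depends on $r$. The classical pointwise error term is then enough, even
for $k=4$.
\item The tail of the diagonal is bounded by one use of Cauchy's inequality,
as in Cao, Tanigawa and Zhai \cite[Lemma 5]{CTZ}.
\item Off the diagonal we sum first over the largest of the four variables.
This replaces the spacing lemma and all the dyadic subdivisions by a harmonic
sum. The lower bound (\ref{gap}), and the idea of interpolating it with the
trivial bound, come from \cite[Section 5]{FZ}. The resulting power of $T$ is
larger than the one obtained there, but it suffices.
\end{itemize}

{\bf Remark.} We refer throughout to the arXiv text of \cite{FZ}. The final
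estimate in its Section 6 contains the terms $T^{5/4+\varepsilon}y$ and
$T^{9/4}y^{1-k}$. For $k=5$ their sum is at least $T^{29/20}$ for every $y$,
so that argument does not quite reach the stated exponent $75/52$. The
integration by parts in (\ref{cross}) below closes this gap. We do not treat
the second theorem of \cite{FZ}, on $\Delta(1,1,k;x)$, and we have not been
able to consult the sequel \cite{FZ2}.

\medskip
{\bf Notations.} As usual $\gamma$ is Euler's constant and $\mu$ is the
M\"obius function. We suppose that $k\geq4$ and that $T$ is large, and write
$\LL=\log T$. The number $\varepsilon\in(0,1/(20k)]$ is arbitrary, but keeps
one value throughout the proof. Implied constants may depend on $k$ and
$\varepsilon$. The total variation of $F$ on an interval $I$ is $\Var_IF$.
We put $\Delta(0)=0$.

\section{An expression for $\Delta^{(k)}(x)$}

Besides Dirichlet's estimate and $d(n)\ll n^\varepsilon$, we need two
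classical results; see Chapter 3 and Theorem 12.7 of Ivi\'c \cite{Iv}.

\medskip
{\bf Lemma 2.1.} If $1\leq N\leq u$, then
\begin{equation}\label{vor}
\Delta(u)=\frac{u^{1/4}}{\pi\sqrt2}\sum_{n\leq N}\frac{d(n)}{n^{3/4}}
\cos\left(4\pi\sqrt{nu}-\frac\pi4\right)+O(u^{1/2+\varepsilon}N^{-1/2}).
\end{equation}
Moreover, for some absolute constant $c_1>0$,
\begin{equation}\label{pnt}
\sum_{r\leq u}\mu(r)\ll ue^{-c_1\delta(u)}\qquad(u\geq3).
\end{equation}

Let $y$ be a parameter with $T^{1/2}\leq y^k\leq T$, and put
$$Y:=y\,(T/y^k)^\varepsilon,\qquad
\PP:=\{(n,r)\in\mathbb N^2:\ r\leq y,\ nr^k\leq T\}.$$
To a pair $(n,r)$ of positive integers we attach the amplitude and frequency
$$a:=d(n)n^{-3/4}r^{-k/4},\qquad \lambda:=\sqrt{n/r^k}.$$
Finally, let
\begin{align*}
V(x)&:=\frac{x^{1/4}}{\pi\sqrt2}\sum_{(n,r)\in\PP}\mu(r)\,a
\cos\left(4\pi\lambda\sqrt x-\frac\pi4\right),\\
R(x)&:=\sum_{r>y}\mu(r)\Delta(x/r^k).
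\end{align*}
The series converges absolutely, since $\Delta(u)\ll u^{1/2}$ holds for
$0<u<1$ as well.

\medskip
{\bf Lemma 2.2.} For $T\leq x\leq2T$ we have
$\Delta^{(k)}(x)=V(x)+R(x)+O(Y)$.

\begin{proof}
From $d^{(k)}(m)=\sum_{m=nr^k}\mu(r)d(n)$ we get
$\sum_{m\leq x}d^{(k)}(m)=\sum_{r\geq1}\mu(r)D(x/r^k)$. Since
$\sum\mu(r)r^{-k}=1/\zeta(k)$ and
$\sum\mu(r)r^{-k}\log r=\zeta'(k)/\zeta^2(k)$, subtracting the main terms
leaves
\begin{equation}\label{id}
\Delta^{(k)}(x)=\sum_{r=1}^\infty\mu(r)\Delta(x/r^k).
\end{equation}
For each $r\leq y$ apply (\ref{vor}) with $u=x/r^k$ and $N=T/r^k$. The errors
add up to $O\big(\sum_{r\leq y}(T/r^k)^\varepsilon\big)=O(Y)$.
\end{proof}

{\bf Lemma 2.3.} For $T\leq x\leq2T$ we have
\begin{align}
R(x)&\ll T^{1/2}y^{1-k/2},\label{R1}\\
\Var_{[T,2T]}R&\ll Ty^{1-k}\LL,\label{R2}\\
R(x)&\ll Ty^{1-k}e^{-c_1\delta(y)}\LL.\label{R3}
\end{align}

\begin{proof}
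Dirichlet's estimate gives (\ref{R1}). For every $U>0$,
$$\Var_{[0,U]}\Delta\leq D(U)+\int_0^U|\log v+2\gamma|\,dv
\ll U(1+|\log U|).$$
Taking $U=2T/r^k$ and summing over $r>y$ gives (\ref{R2}). If $z\geq y$, the
same bound shows that the sequence $\Delta(x/r^k)$, $z<r\leq2z$, has maximum
modulus and variation $O(Tz^{-k}\log(Tz))$. Hence, by (\ref{pnt}) and partial
summation,
$$\sum_{z<r\leq2z}\mu(r)\Delta(x/r^k)\ll Tz^{1-k}e^{-c_1\delta(y)}\log(Tz).$$
Summing over $z=y,2y,4y,\dots$ gives (\ref{R3}).
\end{proof}

\section{Proof of Theorem 1 (Beginning)}

We start with the mean square of $V(x)$ over $[T,2T]$. Let
$\beta\in\{1/4,1/2\}$, $T\leq t\leq2T$, and let $\nu\neq0$ be real.
Estimating trivially or integrating by parts, we have
\begin{equation}\label{osc}
\int_T^tx^\beta e^{4\pi i\nu\sqrt x}dx
\ll T^{\beta+1/2}\min(T^{1/2},|\nu|^{-1}).
\end{equation}
If $(n,r)\in\PP$, then $r\,d(n)\ll r(T/r^k)^\varepsilon\leq Y$, and so
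\begin{equation}\label{amp}
a=\frac{d(n)\sqrt\lambda}{n}\ll\frac{Y\sqrt\lambda}{nr}.
\end{equation}

Write $a_j,\lambda_j$ for the amplitude and frequency of $(n_j,r_j)$. Then
$$V^2(x)=\frac{x^{1/2}}{4\pi^2}\sum_{\PP\times\PP}\mu(r_1)\mu(r_2)a_1a_2
\Big\{\cos\big(4\pi(\lambda_1-\lambda_2)\sqrt x\big)
+\sin\big(4\pi(\lambda_1+\lambda_2)\sqrt x\big)\Big\}.$$
By (\ref{osc}), (\ref{amp}) and
$\lambda_1+\lambda_2\geq\sqrt{\lambda_1\lambda_2}$, the integral of the sine
terms is
$$\ll TY^2\sum_{\PP\times\PP}\frac1{n_1n_2r_1r_2}\ll TY^2\LL^4.$$
Applying (\ref{osc}) to the cosine terms with $\lambda_1\neq\lambda_2$, we
obtain
\begin{equation}\label{split}
\int_T^{2T}V^2(x)dx=\frac{B_k(y,T)}{4\pi^2}\int_T^{2T}x^{1/2}dx
+O\big(TE_k(y,T)+TY^2\LL^4\big),
\end{equation}
where
\begin{align*}
B_k(y,T)&:=\sum_{\PP\times\PP,\ \lambda_1=\lambda_2}\mu(r_1)\mu(r_2)a_1a_2,\\
E_k(y,T)&:=\sum_{\PP\times\PP,\ \lambda_1\neq\lambda_2}a_1a_2
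\min\left(T^{1/2},\frac1{|\lambda_1-\lambda_2|}\right).
\end{align*}

\section{Evaluation of $B_k(y,T)$}

The equation $\lambda_1=\lambda_2$ says that $n_1r_2^k$ and $n_2r_1^k$ have a
common value $m$, and then
$a_1a_2=d(n_1)d(n_2)(r_1r_2)^{k/2}m^{-3/2}$. Summing over all quadruples of
positive integers with a given $m$, we find
$$\sum\mu(r_1)\mu(r_2)a_1a_2=\frac{g_k^2(m)}{m^{3/2}},\qquad
\sum a_1a_2=\frac{f_k^2(m)}{m^{3/2}},$$
where $f_k(m):=\sum_{m=nr^k}d(n)r^{k/2}$. If $m\leq T^{1/2}$, all these
quadruples lie in $\PP\times\PP$, because $r_j^k\leq m\leq y^k$ and
$n_jr_j^k\leq m^2\leq T$.

By Cauchy's inequality $f_k^2(m)\leq d^3(m)\sum_{r^k\mid m}r^k$, so that
$$\sum_{m\leq X}f_k^2(m)\ll X^\varepsilon\sum_{r\leq X^{1/k}}r^k\cdot\frac X{r^k}
\leq X^{1+1/k+\varepsilon}.$$
Thus the series $B_k$ converges, and partial summation gives
\begin{equation}\label{diag}
|B_k(y,T)-B_k|\leq\sum_{m>T^{1/2}}\frac{f_k^2(m)}{m^{3/2}}
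\ll T^{-1/4+1/(2k)+\varepsilon}\leq T^{\theta_k-3/2+\varepsilon}.
\end{equation}
In the last step we used
$\theta_k=\frac43+\frac5{9k+3}>\frac54+\frac1{2k}$.

\section{Estimation of $E_k(y,T)$}

{\bf Lemma 5.1.} Uniformly for $\xi>0$ we have
$$\sum_{h\leq T}\frac1h\min\left(h,\frac1{|\log(h/\xi)|}\right)\ll\LL,$$
where the minimum is $h$ if $h=\xi$.

\begin{proof}
Since $|\log(h/\xi)|\geq|h-\xi|/\max(h,\xi)$ and
$\max(h,\xi)\leq h+|h-\xi|$, the summand is at most
$1/h+\min(1,|h-\xi|^{-1})$. There are at most $T$ terms, and for each
integer $j\geq0$ at most two of them have $j\leq|h-\xi|<j+1$.
\end{proof}

Let $w$ be the term of $E_k(y,T)$ belonging to $(n_1,r_1,n_2,r_2)$, and put
$$N:=n_1n_2,\qquad Q:=r_1r_2,\qquad h:=\max(n_1,n_2,r_1,r_2).$$
We bound $NQw$ in two ways. First, the inequality $|\sinh t|\geq|t|$ gives
$|\lambda_1-\lambda_2|\geq\sqrt{\lambda_1\lambda_2}\,
|\log(\lambda_1/\lambda_2)|$. So by (\ref{amp}),
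\begin{equation}\label{w1}
NQw\ll\frac{Y^2}{|\log(\lambda_1/\lambda_2)|}.
\end{equation}

Second, $m_1=n_1r_2^k$ and $m_2=n_2r_1^k$ are distinct positive integers, so
$|\sqrt{m_1}-\sqrt{m_2}|\gg\min(m_1,m_2)^{-1/2}\geq(m_1m_2)^{-1/4}$. As
$m_1m_2=NQ^k$, this gives
\begin{equation}\label{gap}
|\lambda_1-\lambda_2|=Q^{-k/2}|\sqrt{m_1}-\sqrt{m_2}|\gg N^{-1/4}Q^{-3k/4}.
\end{equation}
We use $\min(A,B)\leq A^{1-\alpha}B^\alpha$ with $\alpha=(k-3)/(3k+1)$, for
which
$$1-\frac k4+\frac{3k\alpha}4=\frac{1-\alpha}4,\qquad
\frac{1-\alpha}2=\theta_k-1.$$
Since $d(n_j)\ll T^\varepsilon$ and $N,Q\leq h^2$, it follows that
\begin{align}
NQw&\ll T^{2\varepsilon}N^{1/4}Q^{1-k/4}\cdot
T^{(1-\alpha)/2}\big(N^{1/4}Q^{3k/4}\big)^\alpha\nonumber\\
&=T^{\theta_k-1+2\varepsilon}N^{(1+\alpha)/4}Q^{(1-\alpha)/4}
\leq T^{\theta_k-1+2\varepsilon}h.\label{w2}
\end{align}

Together, (\ref{w1}) and (\ref{w2}) give
$$E_k(y,T)\ll\big(Y^2+T^{\theta_k-1+2\varepsilon}\big)
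\sum_{n_1,n_2,r_1,r_2\leq T}\frac1{n_1n_2r_1r_2}
\min\left(h,\frac1{|\log(\lambda_1/\lambda_2)|}\right).$$
Consider the terms in which a specified one of the four variables is the
largest, that is, equals $h$. Fix the other three. Since
$(\lambda_1/\lambda_2)^2=n_1r_2^k/(n_2r_1^k)$, the number
$|\log(\lambda_1/\lambda_2)|$ is $\frac12|\log(h/\xi)|$ or
$\frac k2|\log(h/\xi)|$, where $\xi>0$ depends only on the fixed variables.
By Lemma 5.1 the sum over $h$ is $O(\LL)$. Each of the other three variables
then contributes a harmonic sum. Therefore
\begin{equation}\label{off}
E_k(y,T)\ll\big(Y^2+T^{\theta_k-1+2\varepsilon}\big)\LL^4.
\end{equation}

\section{Proof of Theorem 1 (Completion)}

Inserting (\ref{diag}) and (\ref{off}) in (\ref{split}), we have
\begin{equation}\label{V2}
\int_T^{2T}V^2(x)dx=\frac{B_k}{4\pi^2}\int_T^{2T}x^{1/2}dx
+O\big(TY^2\LL^4+T^{\theta_k+3\varepsilon}\big).
\end{equation}
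Here $\theta_k+3\varepsilon\leq19/13+3/80<3/2$. Both choices of $y$ below
satisfy $T^{1/2}\leq y^k\leq T$ and $Y\LL^4\ll T^{1/4}$. So (\ref{V2}) and
Cauchy's inequality give
\begin{equation}\label{V1}
\int_T^{2T}|V(x)|\,dx\ll T^{5/4}.
\end{equation}

{\it The case $k=4$.} Take $\varepsilon=1/80$, $\eta=c_1/16$ and
$y=T^{1/4}e^{-\eta\delta(T)}$. Then $Y=T^{1/4}e^{-19\eta\delta(T)/20}$. Since
$T^{1/8}\leq y\leq T$, we have $\delta(y)\geq\delta(T)/4$, and (\ref{R3})
gives $R(x)\ll T^{1/4}e^{-\eta\delta(T)}\LL$. Lemma 2.2 now reads
$$\Delta^{(4)}(x)=V(x)+O\big(T^{1/4}e^{-\eta\delta(T)/2}\big).$$
Squaring and using (\ref{V2}) and (\ref{V1}), we get
\begin{equation}\label{k4}
\int_T^{2T}|\Delta^{(4)}(x)|^2dx=\frac{B_4}{4\pi^2}\int_T^{2T}x^{1/2}dx
+O\big(T^{3/2}e^{-\eta\delta(T)/2}\big).
\end{equation}

{\it The case $k\geq5$.} Take $y=T^{3/(4k-4)}$, so that $Ty^{1-k}=T^{1/4}$
and $Y\leq yT^\varepsilon$. By Lemma 2.2,
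$$|\Delta^{(k)}|^2=V^2+2VR+O\big(Y|V|+Y^2+R^2\big).$$
By (\ref{R1}) we have $R^2\ll T^{1/4}y$. Together with (\ref{V1}), this shows
that the integral of the $O$-term is $O(T^{5/4+\varepsilon}y)$.

It remains to treat $VR$. For $T\leq t\leq2T$, (\ref{osc}) gives
$$F(t):=\int_T^tV(x)dx\ll T^{3/4}\sum_{(n,r)\in\PP}\frac{d(n)r^{k/4}}{n^{5/4}}
\ll T^{3/4}y^{1+k/4}\leq Ty.$$
Integrating by parts and using (\ref{R2}) and (\ref{R3}), we find
\begin{equation}\label{cross}
\int_T^{2T}V(x)R(x)dx=F(2T)R(2T)-\int_T^{2T}F\,dR
\ll Ty\cdot Ty^{1-k}\LL=T^{5/4}y\LL.
\end{equation}
The term $TY^2\LL^4$ in (\ref{V2}) is also $O(T^{5/4+\varepsilon}y)$.
Finally, $T^{5/4}y\leq T^{\theta_k}$, because
$$\theta_k-\frac54-\frac3{4k-4}=\frac{(k-5)(k+2)}{(3k+1)(4k-4)}\geq0.$$
Hence
\begin{equation}\label{k5}
\int_T^{2T}|\Delta^{(k)}(x)|^2dx=\frac{B_k}{4\pi^2}\int_T^{2T}x^{1/2}dx
+O(T^{\theta_k+3\varepsilon}).
\end{equation}

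To finish, add up (\ref{k4}) or (\ref{k5}) over the intervals $[U,2U]$ with
$U=T/2^j\geq T^{1/2}$, $j\geq1$. For these $U$ we have
$\delta(U)\geq\delta(T)/2$. The remaining part of $[1,T]$ lies in
$[1,2T^{1/2}]$ and contributes $O(T)$, since $\Delta^{(k)}(x)\ll x^{1/2}$ by
(\ref{id}). As $\varepsilon$ in (\ref{k5}) can be arbitrarily small,
Theorem 1 follows, with $c=\eta/4$. \qed

\end{document}
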